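\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ubd}{\overline{\dim}_B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp packing dimension bounds for $\omega$-singular affine forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a shift $\xi\in\R^m$ and consider the $m\times n$ matrices whose inhomogeneous uniform exponent is at least $\omega>0$. For almost every $\xi$, we show that they form a set of packing dimension $\max\{m(n-1),\,mn-\frac{mn}{m+n}(1+\omega)\}$. For small $\omega$ this holds for every $\xi\notin\Q^m$. We also find the largest value of the dimension over all shifts: for every $\omega$ if $n=1$ or $m\le n$, and outside an explicit bounded interval of $\omega$ otherwise. In these ranges, and for equal weights, this replaces a bound of Aggarwal by the optimal one.
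\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\in\N$ and $d=m+n$. We write $\|x\|$ for the supremum norm and $\langle x\rangle$ for the distance from $x$ to the nearest integer vector. For $\xi\in\R^m$ and $z>0$, let $S^\xi(z)=S^\xi_{m,n}(z)$ be the set of real $m\times n$ matrices $\theta$ for which
\[
\langle\theta q+\xi\rangle\le Q^{-z},\qquad 0<\|q\|\le Q
\]
has a solution $q\in\Z^n$ whenever $Q$ is large enough. For $\omega>0$ put
\begin{equation}\label{eq:z}
z=\frac nm(1+\omega),\qquad \Sing^\xi(\omega)=\bigcap_{z'<z}S^\xi(z').
\end{equation}
This is the set $\Sing^\xi(a,b,\omega)$ of \cite{Agg} for equal weights.

Uniform approximation to a fixed shift was proposed for study by Kleinbock and Wadleigh \cite[\S7]{KW} and by Das, Fishman, Simmons and Urba\'nski \cite[\S5.8]{DFSU}. Aggarwal \cite[Cor.~1.5]{Agg} proved that every $\xi$ satisfies
\begin{equation}\label{eq:Agg}
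\dim_P\Sing^\xi(\omega)\le mn-\frac{mn}{d}\Big(1+\frac{m\omega}{d+n\omega}\Big)=m(n-1)+\frac m{1+z}.
\end{equation}
For $n=1$ and $z<1$, Schleischitz \cite{Sch} had obtained the lower bound $m(1-z)$. For $\xi=0$ and $n\ge2$ the packing dimension is computed in \cite[Thm.~3.8]{DFSU}. Recently Mirzadeh \cite{Mir} showed, for $d\ge3$, that Aggarwal's companion bound $mn-mn/d$ for singular affine forms is attained at rational non-integral shifts. Existence results are in \cite{HKN}, and the problem with a fixed matrix is treated in \cite{KN}.

Here we compute the dimension for almost every shift, for all $m$, $n$ and $\omega$ (Theorem~\ref{thm:ae}). We also determine the best bound that is uniform in $\xi$, apart from one range of parameters (Theorem~\ref{thm:max}). Two consequences are simple to state.

\begin{cor}\label{cor:1}
Let $m,n$ be arbitrary and $0<\omega\le d^{-2}$. Then
\[
\dim_P\Sing^\xi(\omega)\le mn-\frac{mn}{m+n}(1+\omega)
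\]
for every $\xi\in\R^m$, with equality for every $\xi\notin\Q^m$.
\end{cor}

\begin{cor}\label{cor:2}
Let $m\le n$. For every $\omega>0$,
\[
\max_{\xi\in\R^m}\dim_P\Sing^\xi(\omega)=\max\Big\{mn-\frac{mn}{m+n}(1+\omega),\ m(n-1)+\frac1{z+2}\Big\}.
\]
Whenever the first term is the larger one, it is the dimension for every $\xi\notin\Q^m$.
\end{cor}

\begin{rem}
The second term in Corollary~\ref{cor:2} comes from Liouville shifts. So the almost sure formula does not extend to all irrational shifts when $\omega$ is large. Our upper bounds also apply to the Hausdorff dimension, but we do not claim that they are sharp for it. Unequal weights and fractals, which \cite{Agg} allows, are not considered.
\end{rem}

\subsection{Key Ideas of the Paper}
The bound \eqref{eq:Agg} accounts for the cost of keeping a vector of an affine lattice short. When one short vector is replaced by another, their difference is a short vector of the underlying lattice. This has a further cost, which we measure.

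By compactness, we reduce the covering problem to an inequality between Lipschitz functions: the limiting logarithmic successive minima, the limiting size of the shortest affine vector, and a cost function. The description by successive minima and the local count in Lemma~\ref{lem:schubert} follow the templates of \cite{DFSU}, although we do not use the variational principle. We prove the inequality with height functions, in the spirit of \cite{KKLM,Agg}. Our height functions also use the fact that the trajectory has to keep a short vector in the future. The count of shifts in Section~\ref{sec:I} refines the covering for a fixed matrix in \cite{Agg}; compare \cite{KN}.

The lower bounds pass from one exact solution to the next, as in Khintchine's construction of singular systems (see \cite{HKN}). Transference counts the possible successors, and Baire's theorem turns this count into packing dimension.

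\subsection{Structure of the Paper}
The theorems are stated in Section~\ref{sec:main}, and Section~\ref{sec:not} collects standard facts. Section~\ref{sec:gen} sets up the covering argument. Sections~\ref{sec:I}--\ref{sec:IV} apply it with four height functions. Section~\ref{sec:low} proves the lower bounds, and Section~\ref{sec:final} assembles the proofs.

\section{Main Results}\label{sec:main}

In this section $z$ and $\omega$ are related by \eqref{eq:z}.

\subsection{Dimension for almost every shift}

\begin{thm}\label{thm:ae}
Let $m,n\in\N$. For Lebesgue almost every $\xi\in\R^m$ and all $\omega>0$,
\[
\dim_P\Sing^\xi(\omega)=\max\Big\{m(n-1),\ mn-\frac{mn}{m+n}(1+\omega)\Big\}.
\]
If $\omega<1$, the inequality ``$\ge$'' holds for every $\xi\notin\Q^m$.
\end{thm}

\subsection{Dimension bounds for every shift}
Let $\ell=\lfloor1/z\rfloor+1$, so that $1\le\ell\le m$. Define
\[
\delta_0(z)=m-\frac{m^2z}{d},\qquad
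\delta(z)=\max\Big\{\delta_0(z),\ \frac{\ell^2}{\ell+1+z},\ \max_{\ell\le r\le m}\Big(r-\frac{r^2z}{r+1}\Big)\Big\}.
\]
Note that $m(n-1)+\delta_0(z)=mn-\frac{mn}{d}(1+\omega)$.

\begin{thm}\label{thm:max}
Let $m,n\in\N$ and $\omega>0$. Then
\[
\max_{\xi\in\R^m}\dim_P\Sing^\xi(\omega)=m(n-1)+\delta(z),
\]
except possibly when
\begin{equation}\label{eq:window}
2\le n<m\qquad\text{and}\qquad \frac{d-2}{m}<z<\sqrt{4-\frac2m}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:window}
We have not determined the maximum in the range \eqref{eq:window}. There we prove that some shift gives dimension at least $m(n-1)+\delta(z)$, and that every shift gives at most $m(n-1)+\min\{2m/d,\ m(1-z/2)\}$. The latter is still strictly smaller than \eqref{eq:Agg}.
\end{rem}

\section{Notation}\label{sec:not}

Logarithms are to base $2$, and $x^+=\max\{x,0\}$.

\subsection{Packing dimension}
Write $\ubd$ for the upper box dimension. Then $\dim_PE$ is the infimum of $\sup_i\ubd E_i$ over all countable covers of $E$ by bounded sets $E_i$, and $\dim_P(E\times\R^k)=\dim_PE+k$. See \cite{Fal,Tri}.

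\subsection{Dani's correspondence}
Fix $z>n/m$ and put
\[
\alpha=\frac z{1+z},\qquad\beta=\frac1{1+z},\qquad\gamma=m\alpha-n\beta=m-d\beta>0,
\]
\[
g_s=\begin{pmatrix}2^{\alpha s}I_m&\\&2^{-\beta s}I_n\end{pmatrix},\qquad
u(\theta)=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix}.
\]
Thus $\det g_s=2^{\gamma s}$. Vectors of $\R^d$ are written $(x,y)\in E^+\oplus E^-=\R^m\oplus\R^n$. Let
\[
\Lambda_s(\theta)=g_su(\theta)\Z^d,\qquad \widetilde\Lambda_s(\theta,\xi)=g_su(\theta)\big(\Z^d+(\xi,0)\big).
\]
We denote by $\lambda_1\le\dots\le\lambda_d$ the successive minima of a lattice, and by $\lambda_0$ the least norm of a non-zero vector of an affine lattice.

Taking $Q=2^{\beta s}$ shows that $\lambda_0(\widetilde\Lambda_s(\theta,\xi))$ is bounded on $s\ge0$ when $\theta\in S^\xi(z)$. For $M\in\N$ let
\[
G=G_M=\{(\theta,\xi)\in[0,1)^{mn}\times[0,1)^m:\ \lambda_0(\widetilde\Lambda_s(\theta,\xi))\le M\text{ for all }s\ge0\},
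\]
and let $G^\xi$ be its fibre over $\xi$. By periodicity we may assume $\xi\in[0,1)^m$, and then
\begin{equation}\label{eq:reduce}
\dim_PS^\xi(z)\le\sup_M\ubd G_M^\xi .
\end{equation}

A \emph{cube of level $s$} is a dyadic cube of side $2^{-\lfloor s\rfloor}$. If $\theta$ lies in a cube $I$ of level $s$ with lower corner $\theta_I$, then
\begin{equation}\label{eq:conj}
g_{s+s'}u(\theta)=g_{s'}u(\vartheta)\,g_su(\theta_I),\qquad\vartheta=2^s(\theta-\theta_I)\in[0,2]^{mn}.
\end{equation}

\section{Dimension Bound in Generalized Setup}\label{sec:gen}

\subsection{Limit profiles}
Fix $M$ and $\xi$ with $G^\xi\ne\emptyset$. To $\theta\in G^\xi$ and $T\in\N$ attach the functions
\[
t\mapsto T^{-1}\log\lambda_i(\Lambda_{tT}(\theta))\quad(1\le i\le d),\qquad t\mapsto T^{-1}\log\lambda_0(\widetilde\Lambda_{tT}(\theta,\xi))
\]
on $[0,1]$. They are $1$-Lipschitz and are $O_\xi(1/T)$ at $0$. By Arzel\`a--Ascoli, for each $\e$ these tuples fall into classes of diameter $\e$ whose number is independent of $T$. Take $T$ along a sequence realising $\ubd G^\xi$, keep the class that meets the most cubes of level $T$, and diagonalise. We obtain a sequence $T\to\infty$ and non-empty sets $Z_T\subset G^\xi$ with the following properties.
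\begin{itemize}
\item The functions above converge to limits $f_1\le\dots\le f_d$ and $\phi$, uniformly in $t$ and in $\theta\in Z_T$.
\item The cubes of level $tT$ meeting $Z_T$ have total measure $2^{-(C(t)+o(1))T}$, where $C$ is non-decreasing and Lipschitz.
\item $\ubd G^\xi=mn-C(1)$.
\end{itemize}
Put $F_k=f_1+\dots+f_k$ and $\mu=\min\{\phi,f_1\}$. All these functions vanish at $0$. Moreover $\phi\le0$, and $F_d(t)=\gamma t$ by Minkowski's second theorem.

We bound the cost $C$ from below as follows. Suppose that in every cube of level $t_0T$, the cubes of level $tT$ meeting $Z_T$ fill a proportion at most $2^{-(c+o(1))T}$. Then $C(t)-C(t_0)\ge c$.

From now on $\theta\in Z_T$ and $T$ is large. A vector or subspace \emph{at time $t$} means its image under $g_{tT}u(\theta)$. The \emph{size} of a vector is $T^{-1}\log$ of its norm, with errors $o(1)$ ignored. An object is \emph{known at time $t$} if it depends only on the cube of level $tT$ containing $\theta$. Assertions about vectors and sublattices on an interval are meant on each compact subinterval.

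\subsection{Gaps and types}
Call $k$ a \emph{gap} at $t$ if $f_k(t)<f_{k+1}(t)$; we always count $0$ and $d$ as gaps. Let $W_k\subset\Z^d$ be the primitive sublattice spanned by the first $k$ minima. Every lattice vector shorter than $\lambda_{k+1}$ lies in $W_k$. By \eqref{eq:conj}, moving $\theta$ within its cube, or moving $t$ by $1/T$, changes norms by bounded factors. This gives two facts.
\begin{itemize}
\item[(K1)] On an interval where $k$ is a gap, $W_k$ does not change, and it is known at each time.
\item[(K2)] Suppose also that $\phi<f_{k+1}$ on the interval. Then the affine vectors of size less than $f_{k+1}$ lie in a single coset of $W_k$. This coset does not change, and it is known at each time.
\end{itemize}

The eigenvalues of $\bigwedge^kg_s$ are $2^{(p\alpha-j\beta)s}$, where $p+j=k$, $0\le p\le m$ and $0\le j\le n$. The covolume of $W_k$ is $\asymp\lambda_1\cdots\lambda_k$. Hence, on an interval where $k$ is a gap, $F_k$ is a maximum of finitely many affine functions with slopes
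\[
p\alpha-j\beta=p-k\beta .
\]
In particular it is convex there. In the interior of a piece with this slope we say that $k$ has \emph{type} $(p,j)$. One eigencomponent of $\bigwedge^kW_k$ then dominates the others exponentially. So the span of $W_k$ is $o(1)$-close to a subspace $V^+\oplus V^-$ with $V^\pm\subset E^\pm$, $\dim V^+=p$ and $\dim V^-=j$.

Each argument below involves finitely many Lipschitz functions. Call $t\in(0,1)$ \emph{regular} if they are all differentiable at $t$, and any two of them that agree at $t$ have the same derivative there. Almost every $t$ is regular, and at a regular time every gap has a type.

\subsection{Local costs}

\begin{lem}\label{lem:schubert}
Let $V_1\subset V_2\subset\R^d$ have dimensions $p_1+j_1$ and $p_2+j_2$, where $j_1\le j_2\le n$. Consider the $\vartheta\in[0,2]^{mn}$ for which there are subspaces $J_1\subset J_2$, with $J_i\subset V_i$ and $\dim J_i=j_i$, such that
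\[
\|x+\vartheta y\|\ll2^{-s}\|(x,y)\|\qquad\text{for all }(x,y)\in J_2 .
\]
They can be covered by $O(2^{(mn-c)s})$ balls of radius $2^{-s}$, uniformly in $V_1,V_2$, where
\[
c=j_1(m-p_1)+(j_2-j_1)(m-p_2).
\]
\end{lem}

\begin{proof}
The $n$-plane $P_\vartheta=\{x+\vartheta y=0\}$ is within $O(2^{-s})$ of an $n$-plane $P\supset J_2$. The triples $(J_1,J_2,P)$ form a compact manifold of dimension
\[
j_1p_1+(j_2-j_1)p_2+(n-j_2)m=mn-c .
\]
The map $\vartheta\mapsto P_\vartheta$ is bi-Lipschitz, which gives the bound. It is uniform because the orthogonal group acts transitively on the pairs $V_1\subset V_2$.
\end{proof}

\begin{lem}\label{lem:cost}
The following hold at a regular time $t$.
\begin{enumerate}
\item[(a)] If $k_1\le k_2$ are gaps of types $(p_1,j_1)$ and $(p_2,j_2)$, then $p_1\le p_2$, $j_1\le j_2$ and
\[
C'\ge j_1(m-p_1)+(j_2-j_1)(m-p_2).
\]
In particular, $C'\ge j(m-p)$ for every gap of type $(p,j)$.
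\item[(b)] If $\phi<f_1$, then $\phi'\in\{\alpha,-\beta\}$. In the second case, $C'\ge m+(j-1)^+(m-p)$ for every gap of type $(p,j)$.
\item[(c)] Let $k$ be a gap of type $(k,0)$ with $f_{k+1}>-\phi/z$, and put $l=\#\{i:f_i\le\phi\}\le k$. Then $\phi'=-\beta$ and $C'\ge m-l$. If $k$ has this type and $f_{k+1}>0$ throughout an interval $(t',t]$, then $\phi'=-\beta$ and $C'\ge m-k$ almost everywhere on it.
\end{enumerate}
\end{lem}

\begin{proof}
Work on a short interval $[t,t+s/T]$, in the coordinates \eqref{eq:conj}. A vector $(x,y)$ whose direction is close to $E^-$ at the end of the interval satisfies $\|x+\vartheta y\|\le2^{-s}\|y\|$. So (a) follows from (K1), the description of types and Lemma~\ref{lem:schubert}.

(b) By (K2) with $k=0$, the shortest affine vector $v$ is known and locally constant. Hence $\phi'\in\{\alpha,-\beta\}$, and in the second case the direction of $v$ is close to $E^-$. Taking $V_1=J_1=\R v$ gives $C'\ge m$.

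Let $k$ be a gap of type $(p,j)$ with $j\ge2$. At the initial time, choose a hyperplane $W'$ of the span of $W_k$ that is orthogonal to $v$. It contains a subspace $J'$ of dimension $j-1$ that ends up close to $E^-$. Apply Lemma~\ref{lem:schubert} with $V_2=\R v\oplus W'$ and $J_2=\R v\oplus J'$.

(c) Choose $c$ with $-\phi(t)/z<c<f_{k+1}(t)$. Apply the definition of $G$ at time $t+c/\beta$, which may exceed $1$. It gives a non-zero affine vector $v$ whose components at time $t$ have sizes at most $-zc$ and $c$ respectively. Since $-zc<\phi(t)$, the direction of $v$ is $o(1)$-close to $E^-$ at all times up to slightly beyond $t$.

Consider the times near $t$, together with $(t',t]$ for the last assertion. By (K2), the shortest affine vectors at these times lie in $v+W_k$. As $W_k$ is close to a subspace of $E^+$, every element of this coset has norm $\gg\|v\|$. So $v$ has size $\phi$ at these times, and $\phi'=-\beta$.

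Lemma~\ref{lem:schubert}, applied to the line $\R v$ in the span of $v+W_k$, gives $C'\ge m-k$. Near $t$, the index $l$ is a gap and $\phi<f_{l+1}$. So the coset $v+W_l$ is known too, and $C'(t)\ge m-l$.
\end{proof}

\subsection{Height functions}

\begin{lem}\label{lem:record}
Let $\chi\in\R$, let $\Psi$ be Lipschitz with $\Psi(0)=0$, and put
\[
D(t)=\chi t+\Psi(t)-C(t).
\]
Suppose that for almost every $t$, either $D'(t)\le0$, or $D(t)\le D(t_0)$ for some $t_0<t$. Then $D\le0$ on $[0,1]$. In particular, $C(1)\ge\chi$ if $\Psi\ge0$.
\end{lem}

\begin{proof}
Suppose that $\max D>0$. A Lipschitz function maps null sets, and also its set of critical points, to null sets. So for almost every $c\in(0,\max D)$, the first time $t$ with $D(t)=c$ satisfies the hypothesis and has $D'(t)\ne0$. But $D(t_0)<D(t)$ for all $t_0<t$, and therefore $D'(t)>0$. This is a contradiction.
\end{proof}

We call $\Psi$ a \emph{height function}, and keep the notation $D$ below. We will twice use the inequality
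\begin{equation}\label{eq:dagger}
\kappa(m+\kappa d)\le(i+1)(\kappa d-i)\qquad(1\le i\le n-1,\ \ n/d\le\kappa\le1).
\end{equation}
Indeed, the right side minus the left side is concave in $\kappa$. It equals $i(n-1-i)\ge0$ at $\kappa=n/d$, and $i(d-1-i)-m\ge0$ at $\kappa=1$.

\section{Height Function I: Almost Every Shift}\label{sec:I}

\begin{prop}\label{prop:I}
Let $n/m<z\le d/m$ and $\chi=m^2z/d$. Then $\dim_PS^\xi(z)\le mn-\chi$ for almost every $\xi$.
\end{prop}

\begin{proof}
For $Z\subset G$, let $A_T(Z)$ be the outer measure of $\bigcup_{(\theta,\xi)\in Z}I_T(\theta)\times\{\xi\}$, where $I_T(\theta)$ is the cube of level $T$ containing $\theta$. Then $2^{mnT}A_T(G)$ is the mean number of cubes of level $T$ that meet $G^\xi$. By Markov's inequality, Borel--Cantelli and \eqref{eq:reduce}, it suffices to prove that $A_T(G)\le2^{-(\chi+o(1))T}$.

We repeat the extraction of Section~\ref{sec:gen} for pairs $(\theta,\xi)$, weighting classes by $A_T$ and recording only $f_1,\dots,f_d$. It is then enough to bound $A_T(Z_T)$. We now define $C$ by \emph{boxes} of level $tT$. These are products of a cube of level $tT$ for $\theta$ and a cube of level $\alpha tT$ for $\xi$.

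\smallskip\noindent\textbf{Step 1: the local cost.}
Let $t$ be regular and $k=\#\{i:f_i(t)\le0\}$. This is a gap, say of type $(p,j)$, and $k<d$ because $F_d>0$. Near time $t$, the affine vectors of norm $O(1)$ have their integer coordinates in one coset of $W_k$, determined by the box of level $tT$.

Fix that box, and a cube of level $tT+s$ for $\theta$, with $s/T$ small. If two shifts $\xi,\xi'$ occur in $Z_T$ over this cube, then $(2^{\alpha(tT+s)}(\xi-\xi'),0)$ has norm $O(2^{\alpha s})$ and lies within $O(1)$ of the span of $W_k$ at time $t+s/T$. The projection of this span to $E^-$ has $j$ singular values $\gg1$. So the vector lies within $O(1)$ of a fixed $p$-dimensional subspace, and the shifts meet $O(2^{p\alpha s})$ cubes of level $\alpha(tT+s)$.

Counting the cubes for $\theta$ as in Lemma~\ref{lem:cost}(a), we get
\begin{equation}\label{eq:avcost}
C'\ge(m-p)\alpha+j_1(m-p_1)\qquad\text{for every gap of type }(p_1,j_1).
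\end{equation}

\smallskip\noindent\textbf{Step 2: the height function.}
Let $\Psi=-mz\min_{1\le i\le d}F_i$. We claim that $D'\le0$ at regular times.

Suppose that $k=0$, and let $l$ be the first positive gap, of type $(p_1,j_1)$. Then $\Psi=-mzF_l/l$ and $\Psi'=m\alpha-mzp_1/l$. Since $mz\le d$ and $j_1\le n$,
\[
D'\le\frac{mz}d\cdot\frac{mj_1-np_1}{l}-j_1(m-p_1)\le0 .
\]

Suppose that $k\ge1$. Then $\Psi=-mzF_k$, and $-D'$ is at least
\[
H(p,j)=(m-p)(\alpha+j)-\chi+mz(p\alpha-j\beta).
\]
This is affine in $p$, and $(p,j)\ne(0,0),(m,n)$. So the following four checks suffice. With $e=mz-n>0$,
\begin{align*}
H(0,j)&=m\alpha+m\beta j-\chi\ge m-\chi\ge0 &&(j\ge1),\\
H(m,j)&\ge m^2z\Big(\frac{e+1}{d+e}-\frac1d\Big)\ge0 &&(j\le n-1),\\
H(1,0)&=mz\Big(\frac{d+e-1}{d+e}-\frac md\Big)\ge0,
\end{align*}
and, for $m\ge2$,
\[
(d+e)H(m-1,n)=n+e-me+e(n+e)\Big(m-1-\frac md\Big)\ge1-e+\frac{e^2}3>0 .
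\]
This proves the claim, so $C(t)\ge\chi t+\Psi(t)$ for all $t$.

\smallskip\noindent\textbf{Step 3: the final time.}
If $f_1(1)\le0$, then $C(1)\ge\chi$ and we are done. Otherwise let $t_0$ be the last zero of $f_1$. On $(t_0,1+f_1(1)/\beta)$ the first minimum is exponentially large. Hence there is only one affine vector of norm at most $M$, and it does not change. Its integer coordinates are determined by the box of level $T$.

At time $1$ its components have sizes at most $-zf_1(1)$ and $-\beta(1-t_0)$. Replacing $\theta$ by the corner of its cube changes the first component by at most a constant times the second. So $\xi$ lies within $2^{-(\alpha+c+o(1))T}$ of a point determined by the box, where $c=\min\{zf_1(1),\beta(1-t_0)\}$. Therefore
\[
A_T(Z_T)\le2^{-(C(1)+mc+o(1))T}.
\]
Step 2 gives $C(1)+mzf_1(1)\ge\chi$ and $C(t_0)\ge\chi t_0$. By \eqref{eq:avcost}, $C'\ge m\alpha$ on $(t_0,1)$, so
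\[
C(1)+m\beta(1-t_0)\ge\chi t_0+m(1-t_0)\ge\chi .
\]
Thus $C(1)+mc\ge\chi$, as required.
\end{proof}

\section{Height Function II: The Case $n=1$}\label{sec:II}

We return to a fixed shift and the setting of Section~\ref{sec:gen}.

\begin{prop}\label{prop:II}
If $n=1$ and $z>1/m$, then $\dim_PS^\xi(z)\le\delta(z)$ for every $\xi$.
\end{prop}

\begin{proof}
Write $\delta=\delta(z)$, and put $\chi=m-\delta$, $L=\lfloor\delta\rfloor+1$ and $R=-\mu/z\ge0$. The integer $\ell$ is the largest one with $\ell\alpha\le1$, that is, with $(\ell-1)z\le1$. Hence $\ell-1\le\ell^2/(\ell+1+z)\le\delta<m$, and so $\ell\le L\le m$.

Since $n=1$, the least eigenvalue of $\bigwedge^kg_s$ is $2^{(k\alpha-1)s}$. Also, $\lambda_1\cdots\lambda_k$ is comparable to the least covolume of a sublattice of rank $k$. So $F_k'\ge k\alpha-1$ for every $k$, and consequently
\begin{equation}\label{eq:ell}
f_{\ell+1}(t)>0\qquad(t>0).
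\end{equation}
Define
\[
\Psi_r=\Big(1-\frac\delta r\Big)\big((r+1)R-F_{r+1}\big),\qquad\Psi=\max\{0,\Psi_L,\dots,\Psi_m\}.
\]
We verify the hypothesis of Lemma~\ref{lem:record} at a regular time $t$. Let $k=\#\{i:f_i\le R\}$. By Lemma~\ref{lem:cost}(a),(c) and \eqref{eq:ell}, one of the following holds:
\begin{itemize}
\item[(A)] $k$ has type $(k-1,1)$ and $C'\ge m+1-k$;
\item[(B)] $k$ has type $(k,0)$ and $C'\ge m-l$, where $l=\#\{i:f_i\le\phi\}\le\min\{k,\ell\}$.
\end{itemize}

\smallskip\noindent\textbf{Case 1: $\Psi=\Psi_r$ for some $r$.}
Take $r$ maximal. Then $k\le r+1$, since $f_{r+2}\le R$ would give $\Psi_{r+1}\ge\Psi_r$. So $C'\ge m-r$ in both (A) and (B). If $\mu'=\alpha$, then $R'=-\beta$ and $\Psi'\le\delta-r$, so $D'\le0$.

If $\mu'\ne\alpha$, then $\mu'=\alpha-1/h$ and $C'\ge m+1-h$ for some integer $1\le h\le\ell\le r$. Indeed, if $\phi<f_1$ take $h=1$ and use Lemma~\ref{lem:cost}(b). Otherwise take for $h$ the first positive gap and use Lemma~\ref{lem:cost}(a). The definition of $\delta$ gives $(r-\delta)(r+1)\le r^2z$, whence
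\[
\Psi'\le\Big(1-\frac\delta r\Big)\Big(\frac{r+1}{hz}-r\Big)\le\frac rh-r+\delta,
\qquad D'\le(h-1)\Big(1-\frac rh\Big)\le0 .
\]

\smallskip\noindent\textbf{Case 2: $\Psi=0$ and all $\Psi_r$ are negative.}
Then $k\le L$. We have $C'\ge m+1-L\ge\chi$, and so $D'\le0$, unless (B) holds with $l=k=L=\ell$. Assume the latter.

Let $t_0<t$ be the last time with $f_L=f_{L+1}$. By convexity there is $t'\in[t_0,t)$ such that $L$ has type $(L-1,1)$ on $(t_0,t')$ and type $(L,0)$ on $(t',t]$. On the first interval $C'\ge m-L+1$. On the second, Lemma~\ref{lem:cost}(c) and \eqref{eq:ell} give $C'\ge m-L$ and $\phi'=-\beta$. Since $\phi(t')\le0$,
\[
F_L(t_0)+(L\alpha-1)(t'-t_0)+L\alpha(t-t')=F_L(t)\le L\phi(t)\le-L\beta(t-t').
\]
That is,
\[
t-t'\le-F_L(t_0)/L+(1/L-\alpha)(t'-t_0).
\]
Put $\sigma=L-\delta>0$. The inequality $\delta\ge L^2/(L+1+z)$ says that $\sigma(\beta+1/L)\le1$. Therefore
\[
D(t)-D(t_0)+\Psi(t_0)\le(\sigma-1)(t'-t_0)+\sigma(t-t')\le-\sigma F_L(t_0)/L .
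\]
If $F_L(t_0)\ge0$, the right side is at most $0\le\Psi(t_0)$. If $F_L(t_0)<0$, then at $t_0$
\[
f_{L+1}=f_L\le F_L-(L-1)f_1\le(L-1)zR\le R,
\]
so $\Psi_L(t_0)\ge-\sigma F_L(t_0)/L$. In both cases $D(t)\le D(t_0)$.

\smallskip
Lemma~\ref{lem:record} now gives $C(1)\ge\chi$, and \eqref{eq:reduce} finishes the proof.
\end{proof}

\section{Height Function III: The Case $m\le n$}\label{sec:III}

The next lemma says that making one prescribed vector short does not help to make two lattice vectors short.

\begin{lem}\label{lem:slab}
Let $m\le n$. Let $\Lambda\subset\R^d$ be a lattice with minima $\lambda_i$, and let $v\in\R^d\setminus\{0\}$, $s\ge0$, $r>0$ and $0<r_1\le r_2$. The set of $\vartheta\in[0,2]^{mn}$ with
\[
\|g_su(\vartheta)v\|\le r,\qquad\lambda_i(g_su(\vartheta)\Lambda)\le r_i\quad(i=1,2)
\]
has measure
\[
\ll\Big(\frac{2^{-\alpha s}r}{\|v\|}\Big)^m\min\Big\{1,\ (1+s)2^{-\gamma s}\frac{r_1r_2^{d-1}}{\lambda_1^m\lambda_2^n}\Big\}.
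\]
\end{lem}

\begin{proof}
Rotate $E^-$ so that the second component of $v$ lies on the first axis, and enlarge the domain of $\vartheta$ to a fixed cube. The condition on $v$ then involves only the first column $\vartheta_1$, and confines it to a set of measure $\ll(2^{-\alpha s}r/\|v\|)^m$. Fix $\vartheta_1$ and absorb it into $\Lambda$, which changes the minima by bounded factors. It remains to bound the probability of the other conditions in terms of the remaining columns $\vartheta'$.

Write vectors as $(x,y_1,y')$. Let $X=Ar_22^{-\alpha s}$ and $Y=Ar_22^{\beta s}$, where $A$ is a large constant. Call a primitive vector of $\Lambda$, taken up to sign, \emph{successful} if $\|x+\vartheta'y'\|\le X$ and $\|(y_1,y')\|\le Y$. On our event there are independent $w_1,w_2\in\Lambda$ whose images have norms $\ll r_1$ and $\ll r_2$. The primitive parts of $w_2+iw_1$, $|i|\le r_2/r_1$, give at least $1+r_2/r_1$ successful vectors.

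For $H=2^iX$ with $0\le i\le s+1$, consider the nested boxes
\[
B_H=\{\|x\|\le AH,\ |y_1|\le Y,\ \|y'\|\le H\}.
\]
Assign to a vector the least $H$ with $\|y'\|\le H$. It can be successful only if it lies in $B_H$, and then with probability $\ll(X/H)^m$. The boxes whose lattice points span at most a line contain, all together, at most one primitive vector. We discard it.

Suppose that $\Lambda\cap B_H$ spans a space of dimension $k\ge2$. Then $\lambda_2\ll Y$ and $\lambda_1\lambda_2\ll YH$. Comparing volume with covolume in that space gives
\[
\#(\Lambda\cap B_H)\ll\frac{YH^{k-1}}{\lambda_1\lambda_2^{k-1}} .
\]
So the expected number of successful vectors assigned to $H$ is
\[
\ll\frac{X^mYH^{n-1}}{\lambda_1\lambda_2^{d-1}}\quad\text{if }H\ge\lambda_2,\qquad
\ll\frac{X^mYH^{1-m}}{\lambda_1\lambda_2}\ll\frac{X^mY^m}{(\lambda_1\lambda_2)^m}\quad\text{if }H<\lambda_2 .
\]
Since $m\le n$ and $\lambda_2\ll Y$, both are $\ll X^mY^n\lambda_1^{-m}\lambda_2^{-n}$. Finally, $X^mY^n\asymp r_2^d2^{-\gamma s}$. Sum over $H$ and apply Markov's inequality.
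\end{proof}

\begin{prop}\label{prop:III}
If $m\le n$ and $z>n/m$, then for every $\xi$,
\[
\dim_PS^\xi(z)\le m(n-1)+\max\{\delta_0(z),1/(z+2)\}.
\]
\end{prop}

\begin{proof}
Put
\[
\kappa=\min\Big\{1,\frac{mz}d\Big\},\quad\Gamma=m+\kappa d,\quad k_0=\frac\Gamma{1+\kappa},\quad\sigma=\frac{z+1}{z+2},\quad\chi=\min\{\kappa m,\,m-1+\sigma\}.
\]
We must show that $C(1)\ge\chi$. We have $d<\Gamma\le m/\beta$ and $m<k_0<d$, and hence
\begin{equation}\label{eq:rate}
m\alpha+\kappa\gamma=(1+\kappa)m-\Gamma\beta\ge\chi .
\end{equation}
For integers $2\le k<d$, let $c_k=\Gamma/k$ if $k\le k_0$, and $c_k=\kappa\Gamma/(\Gamma-k)$ if $k>k_0$. In both cases $c_k\ge\Gamma/k$.

\smallskip\noindent\textbf{Observation.} If $2\le k<d$ is a gap at a regular time, then $C'\ge\chi-c_kF_k'$.

\smallskip\noindent\textbf{Explanation.} Let the type be $(p,j)$. As $\beta\le m/\Gamma$, it suffices to show that
\[
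j(m-p)\ge\kappa m+c_k(km/\Gamma-p).
\]
If $k>k_0$, the right side is $c_k(m-p)$. When $p<m$ we have $j\ge k-m+1\ge c_k$, by \eqref{eq:dagger} with $i=k-m$.

If $k\le k_0$, we need $j(m-p)+\Gamma p/k\ge(1+\kappa)m$. This is clear for $j=0$. For $j\ge2$ or $p=m$ it follows from $\Gamma/k\ge1+\kappa$. For $j=1$ and $1\le p<m$, use $d\ge2m$ to get $\Gamma p/(p+1)\ge p+\kappa m$. This proves the Observation.

\smallskip
Now define
\[
\Phi=-m\mu-\kappa\big(f_1+(d-1)f_2\big),\qquad
\Psi=\max\Big\{\Phi,\ \max_{k_0<k<d}(-c_kF_k),\ \sigma(\phi-f_1)^+\Big\},
\]
where the middle term is omitted if there is no such $k$. We verify the hypothesis of Lemma~\ref{lem:record} at a regular time $t$.

\smallskip\noindent\textbf{Case 1: $\Psi=\Phi$ and $\mu<f_2$.}
Let $t_0<t$. Suppose that a set $\mathcal U$ of vectors is known at time $t_0$ and contains a vector of size $\mu(t)$ at time $t$. Suppose also that $\sum_{v\in\mathcal U}\|v\|^{-m}\le2^{(S+o(1))T}$ at time $t_0$. Sum Lemma~\ref{lem:slab} over $\mathcal U$, using $\min\{1,x\}\le x^\kappa$. The conditions in that lemma persist, up to constants, on whole cubes of level $tT$. Hence
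\[
C(t)-C(t_0)\ge(m\alpha+\kappa\gamma)(t-t_0)+\Phi(t)-S+\kappa(mf_1+nf_2)(t_0).
\]
By \eqref{eq:rate} and $\Psi(t_0)\ge\Phi(t_0)$, this gives
\begin{equation}\label{eq:jump}
D(t)-D(t_0)\le S+m\mu(t_0)+\kappa(m-1)(f_2-f_1)(t_0).
\end{equation}
There are three possibilities at time $t$.

(i) $\phi<f_1=f_2$. Take $t_0$ close to $t$, and let $\mathcal U$ consist of the shortest affine vector. Then $S=-m\mu(t_0)$. By regularity the right side of \eqref{eq:jump} is $o(t-t_0)$, so $D'(t)\le0$.

(ii) $f_1<f_2$ and $f_1\le\phi$. Let $t_*<t$ be the last time with $f_1=f_2$. For $t_0\in(t_*,t)$ let $\mathcal U$ consist of a generator $w$ of $W_1$. Then $S=-mf_1(t_0)\le-m\mu(t_0)$. Letting $t_0\downarrow t_*$ gives $D(t)\le D(t_*)$.

(iii) $\phi<f_1<f_2$. Then $\xi\notin\Z^m$. Let $t_*<t$ be the last time with $f_2=\max\{f_1,\phi\}$, and let $t_0\in(t_*,t)$. Let $v$ be a shortest affine vector at time $t_0$, and let $w$ generate $W_1$. By (K2) we may take for $\mathcal U$ the elements of $v+\Z w$ of norm at most $2^{2T}$ at time $t_0$. Since $\|v+iw\|\gg\max\{\|v\|,|i|\|w\|\}$, we may take
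\[
S=-m\phi+(\phi-f_1)^+=-m\mu-(m-1)(\phi-f_1)^+,
\]
evaluated at $t_0$. At $t_*$ we have $(\phi-f_1)^+=f_2-f_1$. So letting $t_0\downarrow t_*$ in \eqref{eq:jump} gives $D(t)\le D(t_*)$.

\smallskip\noindent\textbf{Case 2: $\Psi=\Phi$ and $\mu=f_2$.}
The first positive gap $k$ satisfies $2\le k<d$, and $\Psi=-\Gamma F_k/k$ with $F_k\le0$. If $k>k_0$, then $\Psi\le-c_kF_k\le\Psi$. So $\Psi=-c_kF_k$ in any case, and $D'\le0$ by the Observation.

\smallskip\noindent\textbf{Case 3: $\Psi=-c_kF_k>\Phi$ for some $k_0<k<d$.}
Extend $F_x$ to real $x$ by linear interpolation, and consider the convex function
\[
h(x)=F_x+\frac{\Gamma-x}{\kappa\Gamma}\,\Psi,\qquad k_0\le x\le d .
\]
It is non-negative at the integers of $(k_0,d)$, zero at $k$, and positive at $d$. Since $F_{k_0}\ge f_1+(k_0-1)f_2$, we have $-(1+\kappa)F_{k_0}\le\Phi<\Psi$. This says that $h(k_0)>0$. So the largest zero of $h$ is a break point in $(k_0,d)$, that is, a gap. Applying the Observation to it gives $D'\le0$.

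\smallskip\noindent\textbf{Case 4: $\Psi=\sigma(\phi-f_1)^+>\Phi$.}
Since $-\mu=-\phi+(\phi-f_1)^+$ and $\sigma\le m$, we get $m\phi+\kappa df_2>0$. Hence $f_2>-\phi/z\ge0$.

If $f_1=f_2$, then $\Psi'=0$, and Lemma~\ref{lem:cost}(c) with $k=0$ gives $C'\ge m$. If $1$ is a gap of type $(1,0)$, apply Lemma~\ref{lem:cost}(c) with $k=1$. It gives $\phi'=-\beta$, so $\phi\ne f_1$ by regularity. Either $\phi<f_1$, $\Psi'=0$ and $C'\ge m$; or $\phi>f_1$, $\Psi'=-\sigma$ and $C'\ge m-1$. In all these cases $D'\le0$.

Finally, let $1$ be a gap of type $(0,1)$. By convexity it has had this type since the last time $t_0$ with $f_1=f_2$. So $C(t)-C(t_0)\ge m(t-t_0)$, and
\[
\Psi(t)\le\sigma(-f_1(t))^+\le\sigma(-f_1(t_0))^++\sigma\beta(t-t_0)\le\Psi(t_0)+(m-\chi)(t-t_0).
\]
Here we used $\Phi(t_0)\ge-\Gamma f_1(t_0)$ and $\sigma\beta=1-\sigma$. Thus $D(t)\le D(t_0)$.

\smallskip
Lemma~\ref{lem:record} gives $C(1)\ge\chi$.
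\end{proof}

\section{Height Function IV: Small Exponents}\label{sec:IV}

\begin{prop}\label{prop:IV}
If $n\ge2$ and $n<mz\le d-2$, then $\dim_PS^\xi(z)\le m(n-1)+\delta_0(z)$ for every $\xi$.
\end{prop}

\begin{proof}
Here $m\ge3$. Put $N=mz$, $\kappa=N/d$ and $\chi=\kappa m$. Let $e_0=0$ and
\[
e_l=\begin{cases}lz-(l-1)(1+z)/m,&1\le l\le m+1,\\ m+N-l,&m+1\le l\le d.\end{cases}
\]
The two formulas agree at $l=m+1$. The sequence is concave, its increments are at least $-1$, and $e_l>0$ for $l\ge1$. Define
\[
R=\max\Big\{-\frac\phi z,\ \max_{1\le l\le d}\Big(-\frac{F_l}{e_l}\Big)\Big\}\ge0,\qquad\Psi=\kappa\sum_{i=1}^d(R-f_i)^+ .
\]
By Lemma~\ref{lem:record}, it suffices to show that $D'\le0$ at regular times.

Let $k=\#\{i:f_i\le R\}$, a gap of type $(p,j)$, and put $\eta=N(R'+\beta)$. Since $\Psi=\kappa(kR-F_k)$, the inequality $D'\le0$ reads
\begin{equation}\label{eq:star}
C'\ge\kappa(m-p)+\eta k/d .
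\end{equation}
We always have $C'\ge m-p$: use Lemma~\ref{lem:cost}(a) if $j\ge1$, and Lemma~\ref{lem:cost}(c) if $j=0$. So we may assume $\eta>0$.

\smallskip\noindent\textbf{Case 1: $R>-F_l/e_l$ for all $l$.}
Then $R=-\phi/z$, and $\phi<f_1$ because $e_1=z$. As $\eta>0$, Lemma~\ref{lem:cost}(b) gives $\phi'=-\beta$, $\eta=m$ and $C'\ge m+(j-1)^+(m-p)$. This implies \eqref{eq:star} if $j\ge2$. If $j\le1$, it suffices that $z(m-p)+p+1\le d$. This is affine in $p$ and holds at $p=0$ and at $p=m$.

\smallskip\noindent\textbf{Case 2: $R=-F_l/e_l$ for some $l$.}
Take $l$ maximal. Then $l<d$, since $F_d>0$. By concavity,
\[
f_l\le-R(e_l-e_{l-1})\le-R(e_{l+1}-e_l)<f_{l+1}.
\]
So $l$ is a gap, say of type $(p_0,j_0)$. Also $f_l\le R$, so $l\le k$. From $R'=(l\beta-p_0)/e_l$ we compute
\[
\eta=\frac{z(mj_0-l+1)}{e_l}\quad(l\le m),\qquad\eta=\frac{N(m-p_0)}{e_l}\quad(l>m).
\]
As $\eta>0$, we have $j_0\ge1$ and $p_0<m$. We claim that
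\begin{equation}\label{eq:two}
\eta\le j_0(m-p_0)\qquad\text{and}\qquad\eta l\le d(j_0-\kappa)(m-p_0).
\end{equation}

Assume this for the moment. Lemma~\ref{lem:cost}(a) gives $C'\ge j_0(m-p_0)+(j-j_0)(m-p)$. If $j>j_0$, the first inequality of \eqref{eq:two} gives \eqref{eq:star}. If $j=j_0$, we need
\[
j_0(m-p_0)\ge\kappa(m-p)+\eta(p+j_0)/d .
\]
This is affine in $p\in[p_0,m]$. It holds at $p=m$ by the first inequality of \eqref{eq:two}, and at $p=p_0$ by the second.

We prove \eqref{eq:two} first for $l=m+i$ with $1\le i\le n-1$. Then $e_l=N-i$ and $j_0\ge i+1$. The first inequality follows from $N\le(i+1)(N-i)$. The second follows from $N(m+i)\le(d(i+1)-N)(N-i)$, which is \eqref{eq:dagger}.

Now let $l\le m$, and put $\tau=lz/e_l$. Then $\eta l=\tau(mj_0-l+1)$ and
\[
\frac1\tau=1-\frac{l-1}l\Big(\frac1m+\frac1N\Big).
\]
Since $m,N\ge2$, we have $\tau\le l$ and $\tau\le2m/(m-1)\le3$. We also have $\tau\le d-N$. Indeed, the function
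\[
N\mapsto\frac1{d-N}+\frac{m-1}m\Big(\frac1m+\frac1N\Big)
\]
is convex, and it is at most $1$ at $N=2$ and at $N=d-2$, because $d-2\ge m$.

For $j_0=1$, the inequalities \eqref{eq:two} say exactly that $\tau\le l$ and $\tau\le d-N$. For $l\ge2$, keep $l$ fixed and raise $j_0$ by one at a time, with $m-p_0=m-l+j_0$. In the first inequality the left side grows by $\tau m/l$ and the right side by at least $m-l+3$. This is enough: use $\tau\le l$ if $l=2$, and $\tau\le3$ if $3\le l\le m$. In the second inequality the left side grows by $\tau m\le2m+3\le2d$ and the right side by at least $2d$. This proves \eqref{eq:two}.
\end{proof}

\section{Lower Bounds}\label{sec:low}

Fix $\xi$ and $z>0$. Let $\psi_\theta(Q)=\min_{0<\|q\|\le Q}\langle\theta q+\xi\rangle$, and let $K$ be the set of $\theta$ such that
\begin{equation}\label{eq:K}
\psi_\theta(Q)<(Q+1)^{-z}\qquad\text{for all }Q\in\N
\end{equation}
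and $\psi_\theta(Q)=0$ for some $Q$. It contains every matrix with first column $-\xi$, and $\overline K\subset S^\xi(z)$. In particular,
\begin{equation}\label{eq:trivial}
\dim_PS^\xi(z)\ge m(n-1).
\end{equation}

By Baire's theorem, every countable cover of $\overline K$ has a member that is dense in a non-empty relatively open subset of $\overline K$. So, to prove that $\dim_PS^\xi(z)\ge s$, it suffices to show that $\ubd(K\cap U)\ge s$ for every $\theta_0\in K$ and every small neighbourhood $U$ of $\theta_0$.

In both proofs below we fix such $\theta_0$ and $U$, together with $q_0\ne0$ satisfying $\theta_0q_0+\xi\in\Z^m$. We take $U$ so small that \eqref{eq:K} holds on $U$ for $Q<\|q_0\|$. Implied constants may depend on these data.

We use the following form of the transference theorem \cite[Ch.~V]{Cas}. It expresses that a lattice has small covering radius when its dual has no short vector.

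\begin{lem}\label{lem:transfer}
There is $A=A(d)$ with the following property. Let $X>0$ and $Y>A$. Suppose that no $y\in\Z^m\setminus\{0\}$ satisfies $\|y\|\le A/X$ and $\langle\theta^{\mathsf T}y\rangle\le A/Y$. Then for every $x\in\R^m$ there is $q\in\Z^n\cap[Y/2,Y]^n$ with $\langle\theta q+x\rangle\le X$.
\end{lem}

\begin{prop}\label{prop:low1}
Let $n/m<z<d/m$. Then $\dim_PS^\xi(z)\ge mn-m^2z/d$ for almost every $\xi$. If also $z<2n/m$, this holds for every $\xi\notin\Q^m$.
\end{prop}

\begin{proof}
Fix a rational $h<n/m$ close to $n/m$, so that $1+h>z$. Choose a basis $q_1,\dots,q_n$ of $\Z^n$ with $q_0\in\Z q_1$. For a small $c>0$ and large $Y$, let
\[
P=\{\theta:\ \|(\theta-\theta_0)q_0\|\le Y^{-z}/2,\ \ \|(\theta-\theta_0)q_i\|\le c\ \ (2\le i\le n)\}.
\]
This set lies well inside $U$ and has measure $\asymp Y^{-mz}$. Call $\theta\in P$ \emph{bad} if $\langle\theta^{\mathsf T}y\rangle\le A/Y$ for some $y\in\Z^m$ with $0<\|y\|\le Y^h$.

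If $\theta$ is not bad, Lemma~\ref{lem:transfer} gives $q\in[Y/2,Y]^n$ with $\langle\theta q+\xi\rangle\ll Y^{-h}$. Moving $\theta$ by $O(Y^{-1-h})=o(Y^{-z})$ makes $q$ an exact solution. The new matrix lies in $K\cap U$: in \eqref{eq:K} use $q_0$ for $\|q_0\|\le Q\le Y-1$, and $q$ for larger $Q$. Suppose that at most half of $P$ is bad for a sequence of $Y\to\infty$. Then the $O(Y^{-1-h})$-neighbourhood of $K\cap U$ has measure $\gg Y^{-mz}$, and
\[
\ubd(K\cap U)\ge mn-\frac{mz}{1+h}.
\]
Letting $h\to n/m$ gives the result.

It remains to estimate the bad set. Put $\e_y=\|y\|Y^{-z}+Y^{-1}$. If $y$ makes $\theta$ bad, then $\langle y\cdot\theta q_i\rangle\ll1/Y$ for all $i$. Hence $\langle y\cdot\xi\rangle\le B\e_y$, for an integer $B$ depending on $q_0$. The conditions for different $i$ are independent on $P$. For $i\ge2$ each has probability $\ll1/Y$. For $i=1$ the probability is $\ll\min\{1,Y^{z-1}/\|y\|\}\asymp1/(Y\e_y)$. So the bad proportion is $\ll Y^{-n}\Sigma$, where
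\[
\Sigma=\sum_{\substack{0<\|y\|\le Y^h\\ \langle y\cdot\xi\rangle\le B\e_y}}\frac1{\e_y}.
\]
The mean of $\Sigma$ over $\xi\in[0,1)^m$ is $\ll BY^{mh}$, and $mh<n$. So for almost every $\xi$ we have $\Sigma=o(Y^n)$ along the powers of $2$, simultaneously for all $B$ and $h$.

Now let $z<2n/m$, and let one coordinate of $\xi$, say $\xi_1$, be irrational. We may take $h>z/2$. Let $Y=b^{2/z}$, where $b$ runs through the denominators of the convergents of $\xi_1$. Then $b\le Y^h$, and $\langle i\xi_1\rangle\ge1/(2b)$ for $0<|i|<b$. In a dyadic range $\|y\|\asymp H$ we have $\e_y\asymp\e:=Hb^{-2}+Y^{-1}$. Fixing $y_2,\dots,y_m$ and counting $y_1$, we see that this range contributes
\[
\ll H^{m-1}(1+H/b)(b+1/\e)
\]
to $\Sigma$. If $m\ge2$, this is $\ll H^{m-2}(H+b)^2\ll Y^{mh}$. If $m=1$, the range contributes nothing unless $\e\gg1/b$, and then it contributes $\ll H+b\ll Y^h$. Thus $\Sigma\ll Y^{mh}\log Y=o(Y^n)$.
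\end{proof}

\begin{prop}\label{prop:low2}
Let $l\in\N$ and $z>0$ satisfy $(l-1)z<1$. Let $\xi=(\xi_1,0,\dots,0)\in\R^l$, where $\xi_1$ is a Liouville number. Then $\dim_PS^\xi_{l,1}(z)\ge l^2/(l+1+z)$.
\end{prop}

\begin{proof}
Write $\theta_0=(x_0,\theta_0')$. Then $x_0$ is a Liouville number and $q_0\theta_0'\in\Z^{l-1}$. Given a rational $a/b$, define $Y$ by $Y^{-z}=3|q_0|\,|x_0-a/b|$. We can choose a sequence of rationals with $Y\to\infty$ and $b=Y^{o(1)}$.

Call an integer $q\in[Y/2,Y]$ \emph{admissible} if $q\equiv q_0\pmod b$, and put
\[
x_q=\frac ab+\frac{q_0}q\Big(x_0-\frac ab\Big).
\]
Then $x_q\to x_0$, and $|x_q-x_{\tilde q}|\gg|q-\tilde q|Y^{-2-z}$ for admissible $q,\tilde q$. If $q'\equiv q_0\pmod b$, then $q'x_q+\xi_1\equiv(q'/q-1)q_0(x_0-a/b)\pmod1$. So $qx_q+\xi_1\in\Z$, and for such $q'$,
\begin{equation}\label{eq:first}
\langle q'x_q+\xi_1\rangle<Y^{-z}\qquad\text{whenever }q'=q_0\text{ or }0<q'\le Y .
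\end{equation}
If $l=1$, the $Y^{1-o(1)}$ points $x_q$ therefore lie in $K\cap U$. They are $\gg Y^{-2-z}$ apart, and we are done.

Let $l\ge2$. Fix $\zeta$ with $z<\zeta<1/(l-1)$, and a small $\nu>0$. Let $B\subset\R^{l-1}$ be the ball of radius $Y^{-\nu\zeta}$ about $\theta_0'$. Call $\theta'\in B$ \emph{good} if, for every integer $J\ge Y^\nu$, any $J$ consecutive multiples of $b\theta'$ are $J^{-\zeta}$-dense modulo $\Z^{l-1}$.

If $\theta'$ is not good, Lemma~\ref{lem:transfer} gives a power of two $J\ge Y^\nu$ and an integer vector $y\ne0$ with $\|y\|\ll J^\zeta$ and $\langle by\cdot\theta'\rangle\ll1/J$. For given $J$ and $y$, this happens on a proportion
\[
\ll J^{-1}\big(1+Y^{\nu\zeta}/\|y\|\big)\ll J^{\zeta-1}/\|y\|
\]
of $B$. The sum over $y$ is $\ll J^{(l-1)\zeta-1}\log J$, and the sum of this over $J$ is $o(1)$. So at least half of $B$ is good.

Let $\theta'$ be good and $|q_0|\le Q\le Y$. Then some $q'$ as in \eqref{eq:first}, with $|q'|\le Q$, satisfies
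\begin{equation}\label{eq:second}
\langle q'\theta'\rangle=o(Q^{-z}),
\end{equation}
uniformly in $Q$ and $\theta'$. Indeed, take $q'=q_0$ if $Q\le2bY^\nu$. Otherwise use goodness with $J=\lfloor Q/b\rfloor$.

Now put $J=\lceil Y^{(1+z)/(1+\zeta)}\rceil$ and $\rho=J^{-\zeta}/Y\asymp JY^{-2-z}$. Split the admissible integers into $\asymp Y/(bJ)$ blocks of $J$ consecutive ones. For each block and each good $\theta'$, there are $q$ in the block and $p'\in\Z^{l-1}$ with $\|\theta'-p'/q\|\le2\rho$. The point $(x_q,p'/q)$ has the exact solution $q$. Since $Y\rho=o(Y^{-z})$, it lies in $K\cap U$ by \eqref{eq:first} and \eqref{eq:second}.

Non-adjacent blocks give first coordinates that are $\gg\rho$ apart. So covering $K\cap U$ needs
\[
\gg\frac Y{bJ}\Big(\frac{Y^{-\nu\zeta}}\rho\Big)^{l-1}
\]
balls of radius $\rho$. As $\nu\to0$ and $\zeta\to1/(l-1)$, the exponent of $Y$ in this number tends to $l$, and its exponent in $1/\rho$ tends to $(l+1+z)/l$.
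\end{proof}

\section{Final Proof}\label{sec:final}

We use throughout that $S^\xi(z)\subset\Sing^\xi(\omega)\subset S^\xi(z')$ for $z'<z$.

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
By Propositions~\ref{prop:I} and~\ref{prop:low1}, almost every $\xi$ satisfies $\dim_PS^\xi(z)=mn-m^2z/d$ for all rational $z\in(n/m,d/m)$. Monotonicity in $z$ and \eqref{eq:trivial} give the formula for all $\omega$. The last assertion follows from Proposition~\ref{prop:low1} and \eqref{eq:trivial}, since $\omega<1$ means $z<2n/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max} and Remark~\ref{rem:window}]
We start with the lower bound. Let $r\le m$, $\xi'\in\R^r$ and $\xi=(\xi',0)$. A matrix whose first column lies in $S^{\xi'}_{r,1}(z)\times\{0\}$ belongs to $S^\xi_{m,n}(z)$. Hence
\[
\dim_PS^\xi_{m,n}(z)\ge m(n-1)+\dim_PS^{\xi'}_{r,1}(z).
\]
For $r\ge\ell$ we have $z>1/r$. So Proposition~\ref{prop:low1} for $(r,1)$ supplies the term $r-r^2z/(r+1)$ whenever it is positive. The same proposition for $(m,n)$ supplies $\delta_0(z)$.

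If $(\ell-1)z<1$, Proposition~\ref{prop:low2} supplies $\ell^2/(\ell+1+z)$. If $(\ell-1)z=1$, this term equals $\ell-1$, and $S^0_{\ell-1,1}(z)=\R^{\ell-1}$ by Dirichlet's theorem. Thus some shift always gives dimension at least $m(n-1)+\delta(z)$.

The bounds in Propositions~\ref{prop:II}, \ref{prop:III} and~\ref{prop:IV} are left continuous in $z$, so they hold for $\Sing^\xi(\omega)$. Each is at most $m(n-1)+\delta(z)$, because $\ell=1$ when $z>1$. This settles the cases $n=1$, $m\le n$ and $z\le(d-2)/m$.

It remains to treat $2\le n<m$ and $z>(d-2)/m\ge1$. Appending arbitrary columns gives $S^\xi_{m,n}(z)\times\R^{m(m-n)}\subset S^\xi_{m,m}(z)$. By Proposition~\ref{prop:III} for $(m,m)$,
\[
\dim_P\Sing^\xi(\omega)\le m(n-1)+\max\{m(1-z/2),\ 1/(z+2)\}.
\]
For $z^2\ge4-2/m$ the maximum is $1/(z+2)\le\delta(z)$, which proves the theorem. In the range \eqref{eq:window} the maximum is $m(1-z/2)$, and this is less than $m/(1+z)$ since $z>1$. The bound $2m/d$ in Remark~\ref{rem:window} is Proposition~\ref{prop:IV} at the exponent $(d-2)/m$.
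\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Here $z>1$, so the formula follows from Proposition~\ref{prop:III} and the lower bound just proved. If $\delta_0(z)\ge1/(z+2)$, then $\omega<m/n\le1$, and the last assertion of Theorem~\ref{thm:ae} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
By Theorem~\ref{thm:ae}, only the upper bound needs proof.

If $m\le n$, put $e=n\omega\le1/(d+1)$. Then $(m-e)(d+m+e)\ge d$, which is the inequality $\delta_0(z)\ge1/(z+2)$. So Corollary~\ref{cor:2} applies.

If $2\le n<m$, then $n\omega\le1\le m-2$, and Proposition~\ref{prop:IV} applies.

If $n=1<m$, then $\ell=m$. The inequality $\delta_0(z)\ge m^2/(m+1+z)$ is equivalent to $\omega(m+z)\le1$, which holds. So $\delta(z)=\delta_0(z)$, and Theorem~\ref{thm:max} applies.
\end{proof}

\begin{thebibliography}{KKLM}

\bibitem[Agg]{Agg} G.~Aggarwal, \emph{Dimension bounds for singular affine forms}, arXiv:2501.01713.

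\bibitem[Cas]{Cas} J.~W.~S.~Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem[DFSU]{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024); arXiv:1901.06602.

\bibitem[Fal]{Fal} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 3rd ed., Wiley, 2014.

\bibitem[HKN]{HKN} L.~Hong, D.~Kleinbock and V.~Neckrasov, \emph{Uniform Diophantine approximation with restrictions via total density of collections of subspaces}, arXiv:2603.25988.

\bibitem[KKLM]{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~A.~Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem[KN]{KN} T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation II: uniform theory}, arXiv:2609.36412.

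\bibitem[KW]{KW} D.~Kleinbock and N.~Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. \textbf{155} (2019), 1402--1423.

\bibitem[Mir]{Mir} S.~Mirzadeh, \emph{Infinitely badly approximable and singular affine forms}, arXiv:2612.10108.

\bibitem[Sch]{Sch} J.~Schleischitz, \emph{Metric results on inhomogeneously singular vectors}, arXiv:2201.01527.

\bibitem[Tri]{Tri} C.~Tricot, \emph{Two definitions of fractional dimension}, Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 57--74.

\end{thebibliography}

\end{document}
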